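# Affine completeness of finite algebras is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra is affine complete if all its congruence preserving operations are polynomial. We prove that no algorithm decides whether a finite algebra is affine complete, even if the algebra has a single binary operation. It is also undecidable whether the congruence preserving operations of a finite algebra form a finitely generated clone. Moreover, there is a fixed finite set on which it is undecidable whether the polymorphism clone of a given relation is finitely generated, and whether it is generated by a given finite set of operations.

## 1. Introduction

For an algebra $\mathbf A$, let $\mathrm P(\mathbf A)$ be the clone of polynomial operations, generated by the basic operations and the constants. Let $\mathrm{CP}(\mathbf A)$ be the clone of operations preserving all congruences. The algebra is *affine complete* if $\mathrm P(\mathbf A)=\mathrm{CP}(\mathbf A)$, and *$k$-affine complete* if these clones have the same $k$-ary members.

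We write $\mathrm{Pol}(\mathcal R)$ for the clone of operations preserving a set $\mathcal R$ of relations, and $\langle F\rangle$ for the clone generated by $F$. A finite algebra has finitely many basic operations, given by their tables. We put $[n]=\{1,\dots,n\}$.

### Previous results

Grätzer [11] posed the problem of characterizing the affine complete algebras. It has been solved for many classes; see Kaarli and Pixley [12]. Cégielski, Grigorieff and Guessarian [8] proved that free monoids on at least three generators are affine complete. Arnold, Cégielski and Guessarian [7] extended this to two generators.

For finite algebras, several versions of the problem are known to be decidable.

- It is decidable whether a finite algebra generates a variety consisting of affine complete algebras (Kaarli and Pixley [13]).
- Strict affine completeness, the stronger property concerning partial operations, can be tested in arity three (Aichinger [1], building on work of Hagemann and Herrmann).
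- Affine completeness itself is decidable for finite nilpotent groups (Aichinger and Ecker [3]) and for finite supernilpotent Mal'cev algebras (Aichinger and Mudrinski [6]).

In the other direction, Aichinger [2] constructed, for every $k$, a finite algebra that is $k$-affine complete but not $(k+1)$-affine complete. This leaves open whether a sufficient arity can be computed from the algebra.

Aichinger, Lazić and Mudrinski [4, Question 1.1] asked when $\mathrm{CP}(\mathbf A)$ is finitely generated, and answered this for finite nilpotent groups and certain other Mal'cev algebras. Moore [16], continuing McKenzie's work on undecidability [15], proved that it is undecidable whether a clone given by finitely many operations is determined by finitely many relations.

### New results

"$T$ halts" means that the Turing machine $T$ halts on the empty input.

**Theorem A.** *From a Turing machine $T$ one can compute a finite algebra $\mathbf H_T$ with one binary operation such that:*

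1. *if $T$ does not halt, then $\mathbf H_T$ is affine complete;*
2. *if $T$ halts, then $\mathrm{CP}(\mathbf H_T)$ is not finitely generated, so $\mathbf H_T$ is not affine complete.*

**Corollary.** *Affine completeness of finite algebras is $\Pi^0_1$-complete. There is no computable function $k(\mathbf A)$ such that $k(\mathbf A)$-affine completeness always implies affine completeness. Finite generation of $\mathrm{CP}(\mathbf A)$ is undecidable.*

The corollary follows because $k$-affine completeness is decidable uniformly in $k$ and $\mathbf A$. Thus neither Grätzer's problem for finite algebras nor the question of [4] has an effective answer.

Our second theorem settles the converse of the problem treated by Moore, as well as the problem of comparing the two kinds of description of a clone.

**Theorem B.** *There is a fixed finite set $A$ for which one can compute, from a Turing machine $T$, a relation $R_T$ on $A$ and a finite set $F_T$ of operations on $A$ such that:*

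1. *if $T$ does not halt, then $\mathrm{Pol}(R_T)=\langle F_T\rangle$;*
2. *if $T$ halts, then $\mathrm{Pol}(R_T)$ is not finitely generated.*

To my knowledge, none of these problems was previously known to be undecidable, even with the underlying set as part of the input.

### Outline

Section 2 turns a factorization problem for monoid-valued functions into a generation problem for a clone defined by equivalence relations. Section 3 constructs an automaton that walks on graphs. Its reachable sets are unions of boundedly many Cartesian products exactly when $T$ does not halt. Section 4 expresses this boundedness as a factorization problem. Section 5 reduces the signature to one binary operation, and Section 6 assembles the proofs.

We use two classical facts about operations on a finite set; see [14]. First, every operation is a composition of binary operations. Second, on a set with at least three elements, the unary operations together with any surjective operation depending on at least two arguments generate all operations (*Słupecki's theorem*).

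## 2. From monoids to equivalence relations

### Free monoid actions

Let $M$ be a monoid. Let $Y=M\times[3]$ be the free $M$-set on the generators $e_j=(1,j)$, with unary operations $a(b,j)=(ab,j)$ for $a\in M$. Write $\kappa(b,j)=j$. The next proof uses kernels of endomorphisms and three generators, following the method of [8].

**Lemma 2.1.** *Every congruence preserving map $f:Y^m\to Y$ is constant or has the form $f(y)=ay_l$, with $a\in M$ and $l\in[m]$.*

*Proof.* First let $m=1$. Every equivalence relation on $[3]$ pulls back under $\kappa$ to a congruence. Hence $f$ induces a map $\bar f:[3]\to[3]$ which, on each two-element subset, is either constant or a permutation of that subset. Such a map is constant or the identity.

For $y\notin Me_i$, let $\varphi$ be the endomorphism sending $e_i$ to $y$ and fixing the other two generators. Since $\varphi(e_i)=\varphi(y)$, we have
$$\varphi(f(e_i))=\varphi(f(y)).\tag{2.1}$$

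If $\bar f$ is the identity, write $f(e_i)=a_ie_i$. Then (2.1) gives $f(y)=a_iy$ for $y\notin Me_i$. Taking $y=e_j$ shows that all the $a_i$ are equal, as required.

If $\bar f$ has constant value $j$, then (2.1) shows that $f$ is constant on $Y\setminus Me_i$ for each $i\ne j$. These two sets intersect and cover $Y$, so $f$ is constant.

Now let $m$ be arbitrary. The unary case applies to every *section* of $f$, obtained by fixing all arguments but one. If all sections are constant, so is $f$. Otherwise some section in an argument $l$ is $y\mapsto ay$. We show that changing one other argument leaves this section unchanged, which implies that $f=ay_l$.

So let $g$ be binary and congruence preserving, with $g(y,z_0)=ay$ for all $y$. If $\kappa(y)\ne\kappa(z_0)$, the section $g(y,\cdot)$ cannot have the form $z\mapsto bz$, so it is constant. Thus, for any $z_1$, we have $g(e_i,z_1)=ae_i$ for two values of $i$. The unary case now forces $g(y,z_1)=ay$ for all $y$. ∎

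### Schemes and models

A *scheme* consists of a finite nonempty set $I$ of *sorts*, a finite monoid $M$, and finitely many pairs $(S,\beta)$, where $S\subseteq I$ and $\beta$ is a congruence of $M$.

A *grid* is a product $V=\prod_{i\in I}V_i$ of nonempty finite sets. A *grid map* $V'\to V$ is a product of maps $V'_i\to V_i$. A *model* on $V$ is a map $c:V\to M$ such that, for every pair $(S,\beta)$ of the scheme,
$$v|_S=v'|_S\quad\Longrightarrow\quad c(v)\mathrel\beta c(v').$$
Pointwise products of models are models. So are *pullbacks* $c\circ\chi$ along grid maps $\chi$.

A model has *width at most $k$* if each $V_i$ can be coloured with at most $k$ colours so that $c(v)$ depends only on the colours of the coordinates of $v$. Pullback does not increase width. If $\chi:V\to[k]^I$ is such a colouring, then $c=d\circ\chi$ for a pullback $d$ of $c$. Indeed, take $d=c\circ\sigma$, where the grid map $\sigma$ chooses an element of each colour that is used.

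A class $\mathcal K$ of models is *closed* if it contains the constant model $1$ on every grid and is closed under products and pullbacks. A closed class is:

- *$k$-generated* if every member is a product of members of width at most $k$;
- *$k$-local* if it contains every model all of whose pullbacks to $[k]^I$ lie in it.

Both properties persist when $k$ increases.

### The clone of a closed class

Fix a scheme and an integer $s\ge2$. Put
$$U=[s]^I,\qquad Y=M\times[3],\qquad A_s=U\sqcup Y\sqcup\{0\}.$$
Call $U$, $Y$ and $\{0\}$ the *blocks*, and call a Cartesian product of blocks a *cell*. We write the arguments in a cell as $(u,y)\in U^n\times Y^m$, omitting those equal to $0$. We regard $U^n$ as the grid $([s]^n)^I$, which has one point if $n=0$.

For a closed class $\mathcal K$, let $C(\mathcal K)$ consist of the operations on $A_s$ whose restriction to each cell has one of the forms
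$$0,\qquad \chi(u),\qquad c(u)e_j,\qquad c(u)y_l.\tag{2.2}$$
Here $\chi:U^n\to U$ is a grid map and $c\in\mathcal K$. The choices on different cells are independent.

This set contains the projections. Consider a composite $g(f_1,\dots,f_r)$ of its members on one cell. The tuple $(f_1,\dots,f_r)$ maps this cell into a single cell, and its $U$-valued entries form a grid map $\chi:U^n\to U^{r'}$ with $r'\le r$. So the composite is $0$, a grid map, or one of
$$d(\chi(u))\,e_j,\qquad d(\chi(u))\,f_i(u,y),\tag{2.3}$$
where $d\in\mathcal K$ and $f_i$ is $Y$-valued on the cell. Hence $C(\mathcal K)$ is a clone.

**Proposition 2.2.** *From the scheme and $s$ one can compute a set $\mathcal E$ of equivalence relations on $A_s$ such that the following hold for every closed class $\mathcal K$.*

1. *If $\mathcal K$ is the class of all models, then $C(\mathcal K)=\mathrm{Pol}(\mathcal E)$.*
2. *If $\mathcal K$ is $s^r$-generated, with $r\ge1$, then $C(\mathcal K)$ is generated by its $(r+1)$-ary members.*
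3. *If $C(\mathcal K)$ is finitely generated, then $\mathcal K$ is $k$-generated for some $k$.*
4. *If $\mathcal K$ is $s^r$-local, with $r\ge1$, then $C(\mathcal K)=\mathrm{Pol}(\mathcal E\cup\{R\})$. Here $R$ is the set of $r$-ary members of $C(\mathcal K)$, viewed as a relation of arity $|A_s|^r$.*

*Proof.* For $S\subseteq I$, let $\alpha_S$ be the relation on $U$ of agreeing on $S$. For an equivalence relation $\theta$ on $Y$, put
$$[S,\theta]=\alpha_S\cup\theta\cup\{(0,0)\}.$$
Let $\mathcal E$ consist of:

- (E1) $[\emptyset,Y^2]$;
- (E2) $[\{i\},Y^2]$ for each $i\in I$;
- (E3) $[I,\theta]$ for each congruence $\theta$ of the $M$-set $Y$;
- (E4) $[\emptyset,\ker\kappa]$;
- (E5) $[S,\hat\beta]$ for each pair $(S,\beta)$ of the scheme, where $(a,j)\mathrel{\hat\beta}(b,j')$ means $a\mathrel\beta b$ and $j=j'$.

(1) Tuples related by a member of $\mathcal E$ lie in the same cell. The first two forms in (2.2) clearly preserve $\mathcal E$. The last two preserve (E1)–(E4) directly, and preserve (E5) because $\beta$ is a monoid congruence.

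Conversely, let $f$ preserve $\mathcal E$, and fix a cell. By (E1), $f$ maps it into one block. If that block is $U$, then (E2) says that $f$ is independent of $y$ and is a grid map.

Suppose the block is $Y$. By (E3) and Lemma 2.1, each map $f(u,\cdot)$ has the form $c(u)e_j$ or $c(u)y_l$. By (E4), the map $\kappa(f(u,\cdot))$ is independent of $u$. So the choice of form and the index $j$ or $l$ are independent of $u$. Setting all $Y$-arguments to $e_1$ and applying (E5) shows that $c$ is a model.

(2) Let $C'$ be the clone generated by the $(r+1)$-ary members. It contains all binary members of $C(\mathcal K)$. These include, for each block $X$, the operations
$$g_X(x,z)=\begin{cases}z&x\in X,\\0&x\notin X,\end{cases}
\qquad
x\oplus z=\begin{cases}z&x=0,\\x&x\ne0.\end{cases}$$
With the $g_X$ we can make an operation zero outside a chosen cell, and with $\oplus$ we can combine the results. It therefore suffices to realize each map (2.2), on its cell, by a member of $C'$. The constants $0$ and $e_j$, and the constants in $U$, belong to $C'$.

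A grid map $U^n\to U$ with $n\geq1$ is a family of maps $\chi_i:[s]^n\to[s]$. Express $\chi_i$ as a composition of binary operations on $[s]$, and perform this composition in every sort. This gives a composition of binary grid maps whose $i$-th coordinate is $\chi_i$. Combine these compositions using the binary grid maps that take one coordinate from the first argument and all others from the second. Thus all grid maps are realized.

Finally, let $c\in\mathcal K$ be a model on $U^n$. By hypothesis,
$$c=(d_1\circ\chi_1)\cdots(d_t\circ\chi_t),$$
with grid maps $\chi_i:U^n\to U^r$ and models $d_i\in\mathcal K$. The operation equal to $d_i(u)y$ on $U^r\times Y$, and to $0$ elsewhere, is an $(r+1)$-ary member of $C(\mathcal K)$. Nesting these operations realizes $c(u)y_l$ and $c(u)e_j$.

(3) Suppose that $C(\mathcal K)$ is generated by operations of arity at most $r$. By (2.3) and induction on terms, whenever an $n$-ary member restricts to $c(u)e_j$ on $U^n$, the model $c$ is a product of members of $\mathcal K$ of width at most $s^r$. Every member of $\mathcal K$ on $U^n$ occurs in this way.

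For an arbitrary $c\in\mathcal K$ on a grid $V$, choose $n$ and grid maps $\iota:V\to U^n$ and $\pi:U^n\to V$ with $\pi\iota=\mathrm{id}$. Factor $c\circ\pi$ and pull back along $\iota$. This shows that $\mathcal K$ is $s^r$-generated.

(4) Since $C(\mathcal K)$ is a clone, it preserves $R$. By (1), it also preserves $\mathcal E$.

Conversely, let $f$ preserve $\mathcal E$ and $R$. By (1), its restrictions have the forms (2.2). We must show that each model $c:U^n\to M$ occurring in them lies in $\mathcal K$.

Take a grid map $\chi:U^r\to U^n$. For the $U$-arguments of the relevant cell, substitute the $n$ components of $\chi$, extended by $0$ outside $U^r$. For the other arguments substitute $e_1$ or $0$, as appropriate. All the substituted operations lie in $R$, so the composite does too. On $U^r$ it equals $c(\chi(u))e_j$ for some $j$. Hence $c\circ\chi\in\mathcal K$, and locality gives $c\in\mathcal K$. ∎

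## 3. Automata on graphs

A *two-tape automaton* $\mathcal B$ over $\Sigma$ is a nondeterministic finite automaton with one initial state, whose transitions are labelled by pairs in $(\Sigma\cup\{\varepsilon\})^2$. It accepts the pairs of words spelled by its successful runs. Put
$$\mathrm{Rej}(\mathcal B)=\{w\in\Sigma^*:\mathcal B\text{ does not accept }(w,w)\}.$$
The following is the standard method of invalid computations; compare [9].

**Lemma 3.1.** *There are a two-tape automaton $\mathcal B_0$ and a computable map $T\mapsto p_T$ such that $T$ halts if and only if some word of $\mathrm{Rej}(\mathcal B_0)$ begins with $p_T$.*

*Proof.* Fix a deterministic universal machine. Write its halting computations as words $\#c_0\#c_1\#\cdots\#c_m\#$, where the $c_i$ are successive configurations.

The automaton $\mathcal B_0$ guesses an error. It may check that its first word is not a list of configurations ending in a halting one, which is a regular condition. Alternatively, it skips $i$ configurations on the first tape and $i+1$ on the second, for some $i$. It then checks that the next configuration on the second tape is not the successor of the next one on the first. Finite memory suffices because a machine step is a local change. Having found an error, it reads the rest of both tapes and accepts.

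Thus $\mathrm{Rej}(\mathcal B_0)$ is the set of halting computations. Take $p_T=\#c_0\#$, where $c_0$ is the initial configuration on the code of $T$. ∎

Let $\Lambda=\Sigma\sqcup\{\triangleright,\triangleleft,\delta\}$. A *graph* is a finite, possibly empty, directed graph with edges labelled in $\Lambda$. Loops and parallel edges are allowed.

A *three-head automaton* has finitely many states and finitely many transitions
$$q\xrightarrow{(a_1,a_2,a_3)}q',\qquad a_j\in\Lambda\cup\{\varepsilon,*\}.$$
A *configuration* $(q;x_1,x_2,x_3)$ consists of a state and three nodes of a graph. In a transition, head $j$ follows an edge labelled $a_j$ if $a_j\in\Lambda$, stays in place if $a_j=\varepsilon$, and jumps to an arbitrary node if $a_j=*$.

A *box* is a set of configurations of the form $\{q\}\times X_1\times X_2\times X_3$. The heads move independently, so the image of a box under a transition is a box. Write $\mathrm{Reach}(X)$ for the set of configurations reachable from $X$ in zero or more transitions.

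Throughout, $L$ denotes a finite subset of $\triangleright\Lambda^*$. A graph is *$L$-free* if no walk in it has its label in $L$. A *witness* for $(\mathcal B,L)$ is a word $w\in\mathrm{Rej}(\mathcal B)$ such that $\triangleright w\triangleleft$ has no prefix in $L$. Theorem A needs only the case $L=\emptyset$.

**Proposition 3.2.** *From $\mathcal B$ one can compute an integer $b$ and a three-head automaton $\mathcal A$, with a state $\mathsf{diag}$, such that the following hold for every $L$.*

1. *If $(\mathcal B,L)$ has no witness, then for every box $X$ in every $L$-free graph, $\mathrm{Reach}(X)$ is a union of at most $b$ boxes.*
2. *If $(\mathcal B,L)$ has a witness, then for every $n$ there is an $L$-free graph with distinct nodes $z_1,\dots,z_n,o$ having this property: the configurations in state $\mathsf{diag}$ reachable from $(\mathsf{diag};z_1,z_1,o)$ are exactly $(\mathsf{diag};z_i,z_i,o)$ for $i\in[n]$.*

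*Proof.* The *main states* are the states of $\mathcal B$ and three new states $\mathsf{reset}$, $\mathsf{diag}$ and $\mathsf{flood}$. First define the following *instructions* for two heads:

- all transitions of $\mathcal B$;
- $q\xrightarrow{(*,*)}\mathsf{reset}$, for every main state $q$;
- $\mathsf{reset}\xrightarrow{(\triangleright,\triangleright)}q_0$, where $q_0$ is the initial state of $\mathcal B$;
- $q\xrightarrow{(\triangleleft,\triangleleft)}\mathsf{flood}$, for every final state $q$ of $\mathcal B$;
- $\mathsf{diag}\xrightarrow{(\delta,\delta)}\mathsf{diag}$.

For each instruction $\iota=(q\xrightarrow{(a,a')}q')$, give $\mathcal A$ two new states $\iota_1,\iota_2$ and the transitions
$$q\xrightarrow{(a,a',*)}\iota_1
\xrightarrow{(\varepsilon,\varepsilon,\triangleright)}\iota_2
\xrightarrow{(\varepsilon,\varepsilon,\triangleleft)}q'.\tag{3.1}$$
Add a loop labelled $(\varepsilon,\varepsilon,\sigma)$ at $\iota_2$ for each $\sigma\in\Sigma$. Thus, to complete an instruction, the third head must traverse a walk with label in $\triangleright\Sigma^*\triangleleft$.

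Finally, add a transition labelled $(*,*,*)$ from $\mathsf{flood}$ to every state. Such flooding is a familiar device in undecidability proofs for Datalog [10].

Let $Q$ be the state set and $h$ the number of transitions. Put $b=|Q|+(h+1)^3$.

(1) If $\mathsf{flood}$ is reachable from $X$, then $\mathrm{Reach}(X)$ is the set of all configurations, a union of $|Q|$ boxes. Suppose it is not reachable.

We claim that no run from $X$ passes from a state $\iota_1$ through $\iota_2$ to a main state. Otherwise the graph contains a walk labelled $\triangleright w\triangleleft$ with $w\in\Sigma^*$. The graph is $L$-free and $w$ is not a witness, so $\mathcal B$ accepts $(w,w)$. The third head can reuse this walk to complete every subsequent instruction. The first two heads can therefore reset to the beginning of the walk, read $\triangleright$, follow an accepting run of $\mathcal B$, and read $\triangleleft$. This reaches $\mathsf{flood}$, a contradiction.

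Apart from the $\Sigma$-loops, a run cycles through the three kinds of transition in (3.1). By the claim, the second kind is never followed by the third. So a run contains at most three transitions other than loops. For a fixed sequence of these transitions, the endpoints of the runs form a box, because the loops move only the third head. There are at most $(h+1)^3$ such sequences.

(2) Let $w$ be a witness. Take the disjoint union of a simple path labelled $\triangleright w\triangleleft$, ending at a node $o$, and a path $z_1\to\cdots\to z_n$ whose edges are labelled $\delta$. This graph is $L$-free.

Start at $(\mathsf{diag};z_1,z_1,o)$. A first visit to $\mathsf{flood}$ would end a sequence of instructions consisting of $(\triangleright,\triangleright)$, a successful run of $\mathcal B$, and $(\triangleleft,\triangleleft)$. That run would accept $(w,w)$. Hence $\mathsf{flood}$ is never reached.

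Consequently $\mathsf{diag}$ can be entered only by completing the instruction $(\delta,\delta)$. This advances the first two heads together and leaves the third at $o$, which gives the stated set. ∎

## 4. Encoding the automaton in a scheme

A model of a scheme can relate elements only when they have different sorts. The three heads must therefore occupy different sorts at all times. We represent each node by elements of four sorts, and let the heads rotate through the sorts.

Fix $\mathcal B$, and let $\mathcal A$, $b$ and $h$ be as in Proposition 3.2 and its proof. Take $I=\mathbb Z/4\mathbb Z$. We regard the sets $V_i$ of a grid as disjoint.

### Frames

A *frame* $G$ on $V$ consists of relations $D_a\subseteq V_0\times V_1$, for $a\in\Lambda$, and a symmetric adjacency relation $\sim$ between elements of different sorts, subject to the condition

> **(F)** If $u\sim v\sim w$ and these elements have three different sorts, then $u\sim w$.

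A *component* is a connected component of $\sim$. It is *full* if it meets all four sorts.

**Lemma 4.1.** *In a component meeting at least three sorts, any two elements of different sorts are adjacent.*

*Proof.* Some element has neighbours of two different sorts, since otherwise all walks in the component would alternate between the same two sorts. By (F), the component contains a triangle. Extend the triangle to a maximal subset $S$ of the component in which elements of different sorts are adjacent.

If $S$ is not the whole component, choose $v\notin S$ adjacent to some $u\in S$. By (F), $v$ is adjacent to every element of $S$ whose sort differs from those of $u$ and $v$. There is such an element $w$. Applying (F) through $w$ shows that $v$ is also adjacent to all elements of $S$ having the sort of $u$. This contradicts maximality. ∎

Let $\Gamma(G)$ be the graph whose nodes are the full components, with an $a$-edge from $N$ to $N'$ whenever $D_a$ meets $N\times N'$.

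### Moves

Head $j\in\{1,2,3\}$ has home sort $j$. In a *round*, the heads start at home and move one at a time in the order $3,2,1$, repeated four times. Each move takes a head from its current sort $i$ to the vacant sort $i+1$. During these twelve moves, each head visits every sort, passes from sort $0$ to sort $1$ exactly once, and returns home.

Replace each transition $q\xrightarrow{(a_1,a_2,a_3)}q'$ of $\mathcal A$ by a *chain* of three rounds, with 36 moves and 35 new intermediate states. A move from $u$ to $v$ requires $u\sim v$, with the following exception. When head $j$ passes from sort $0$ to sort $1$ in the middle round, the requirement is:

- $(u,v)\in D_{a_j}$, if $a_j\in\Lambda$;
- $u\sim v$, if $a_j=\varepsilon$;
- nothing, if $a_j=*$.

Call the original and intermediate states *modes*. Each mode assigns three distinct sorts to the heads. A *position* is a tuple $(q;x_1,x_2,x_3)$ consisting of a mode and elements of the assigned sorts. Boxes of positions are defined as before, and the image of a box under a move is a box.

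**Lemma 4.2.** *The chain of a transition $\tau$ can lead from $(q;x_1,x_2,x_3)$ to $(q';x'_1,x'_2,x'_3)$ if and only if all six elements lie in full components and $\tau$ leads from the first corresponding configuration of $\Gamma(G)$ to the second.*

*Proof.* The first round forces the component of $x_j$ to be full, and the third does the same for $x'_j$. Head $j$ can change component only at its exceptional move, where it must obey $a_j$. This proves necessity.

Conversely, by Lemma 4.1 a head in a full component can move to any element of the next sort in that component. It can therefore reach a pair suitable for its exceptional move, make that move, and then reach $x'_j$. The choices for different heads are independent. ∎

### The scheme

Introduce a *test* $t_{ij}=t_{ji}$ with *scope* $\{i,j\}$ for each pair of distinct sorts, and a test $t_a$ with scope $\{0,1\}$ for each $a\in\Lambda$. These name the conditions $v_i\sim v_j$ and $(v_0,v_1)\in D_a$. Each move thus requires at most one test. The scope of a mode is the set of its three occupied sorts.

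Let $M$ consist of the pairs $(g,z)$, where $g$ is a set of tests and $z$ is a set of modes, such that:

- if $t_{ij},t_{jk}\in g$ and $i,j,k$ are distinct, then $t_{ik}\in g$;
- for every move from $q$ to $q'$, if $q\in z$ and the required test (if any) lies in $g$, then $q'\in z$.

This is a monoid under
$$(g,z)(g',z')=(g\cap g',\,z\cup z').$$
Its identity has all tests and no modes. For each test or mode $p$, the relation of agreeing on the membership of $p$ is a congruence $\beta_p$ of $M$. The pairs $(\mathrm{scope}(p),\beta_p)$ complete the definition of the scheme.

In a model $c$, the membership of $p$ in $c(v)$ depends only on the coordinates in the scope of $p$. The tests therefore define a frame, and the modes define a set of positions. Moreover, the three elements of a position and the destination of a move together form a point of $V$. This gives the following description.

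> A model is exactly a pair $(G,Z)$, where $G$ is a frame and $Z$ is a set of positions closed under the moves allowed by $G$. Multiplication intersects the frames and takes the union of the sets of positions.

Let $\mathcal K_L$ consist of the constant models $1$ and all models $(G,Z)$ for which $\Gamma(G)$ is $L$-free. Membership in $\mathcal K_L$ is decidable, and $\mathcal K_\emptyset$ is the class of all models. Let $\lambda$ be the maximum length of a word in $L$, with $\lambda=0$ if $L=\emptyset$.

**Lemma 4.3.** *The class $\mathcal K_L$ is closed and $(2\lambda+2)$-local.*

*Proof.* A grid map preserving $\sim$ and all $D_a$ sends full components into full components. It therefore induces a homomorphism of the associated labelled graphs. Hence $L$-freeness is preserved by pullback and by passing to a smaller frame on the same grid. This proves that the class is closed.

Suppose $c=(G,Z)\notin\mathcal K_L$. Choose a walk in $\Gamma(G)$ with label in $L$. Select one element of each sort from each node of the walk, and a pair in the appropriate $D_a$ for each edge. Also select the coordinates of a point at which $c\ne1$.

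We have selected at most $2\lambda+2$ elements of each sort. By Lemma 4.1, the walk survives in the restriction of $c$ to this subgrid. So the pullback along a grid map from $[2\lambda+2]^I$ onto the subgrid is not in $\mathcal K_L$. ∎

### Factorization

Given a frame $G$ and a colouring, define the *saturation* $\bar G$ as follows. A pair belongs to one of its relations if some pair with the same sorts and colours belongs to the corresponding relation of $G$. Thus $G\subseteq\bar G$.

**Lemma 4.4.** *From $\Lambda$, $k$ and $L$ one can compute $k^*$ with the following property. If $\Gamma(G)$ is $L$-free, every colouring with at most $k$ colours per sort has a refinement with at most $k^*$ colours per sort for which $\bar G$ is a frame and $\Gamma(\bar G)$ is $L$-free.*

*Proof.* If the component of $v$ is full, let $W(v)$ be the set of labels of walks of length at most $\lambda$ starting at that node of $\Gamma(G)$. This set contains the empty word. If the component is not full, put $W(v)=\emptyset$.

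First add $W(v)$ to the colour of $v$. This gives at most $k'=k2^\nu$ colours, where $\nu$ is the number of words over $\Lambda$ of length at most $\lambda$. Then add the *palette* of $v$, meaning the set of pairs (sort, colour after the first step) occurring in its component. This gives at most $k^*=k'2^{4k'}$ colours.

Elements adjacent in $\bar G$ have the same palette and the same set $W$. Suppose that $u,v,w$ have different sorts and that $v$ is adjacent to both $u$ and $w$ in $\bar G$. Their common palette shows that the $G$-component of $v$ contains elements $u',w'$ with the sorts and final colours of $u,w$. By Lemma 4.1, $u'\sim w'$. Hence $u,w$ are adjacent in $\bar G$, and (F) holds.

The members of a full component $N$ of $\bar G$ have a common palette, which mentions all four sorts. So they lie in full components of $G$, and their common set $W(N)$ contains the empty word.

An $a$-edge from $N$ to $N'$ in $\Gamma(\bar G)$ comes from an $a$-edge of $\Gamma(G)$ whose endpoints have the sets $W(N)$ and $W(N')$. Thus $x\in W(N')$ and $|x|<\lambda$ imply $ax\in W(N)$. By induction, the label of every walk of length at most $\lambda$ from $N$ belongs to $W(N)$. No such label is in $L$. ∎

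**Proposition 4.5.** *From $(\mathcal B,L)$ one can compute $s_0\ge2$ such that:*

1. *if there is no witness, then $\mathcal K_L$ is $s_0$-generated;*
2. *if there is a witness, then $\mathcal K_L$ is not $k$-generated for any $k$.*

*Proof.* Put
$$b'=35+(35h+1)(hb+1),$$
and let $s_0$ be the number $k^*$ of Lemma 4.4 for $k=2^{b'}$. For a position $\pi$ in a frame $G$, let $Z_\pi$ be the set of positions reachable from it, including $\pi$.

(1) The constant model $1$ has width one. So consider a model $(G,Z)$ with $\Gamma(G)$ $L$-free. We first show that every $Z_\pi$ is a union of at most $b'$ boxes.

An intermediate mode has just one outgoing move. Hence the positions visited from $\pi$ before the first original state form at most 35 boxes. The positions at that first original state form a single box $X$. If the mode of $\pi$ is already original, then $X=\{\pi\}$.

Let $[X]$ be the box of configurations of $\Gamma(G)$ whose sides consist of the full components meeting the sides of $X$. By Lemma 4.2, the positions reached from $X$ by one or more complete chains form the inverse image, under passage to components, of
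$$\bigcup_\tau\mathrm{Reach}(\tau[X]).$$
Here $\tau$ ranges over the $h$ transitions. By Proposition 3.2(1), this inverse image is a union of at most $hb$ boxes. Together with $X$, we have at most $hb+1$ boxes.

A run may finish with a proper initial part of a chain. There are $35h+1$ choices for this part, including the empty one, and each sends boxes to boxes. This proves the bound $b'$.

Now colour each element by its membership in the sides of these boxes. A box has at most one side in each sort, so at most $2^{b'}$ colours per sort are needed. Membership in $Z_\pi$ depends only on the mode and the colours. Refine the colouring by Lemma 4.4, and call the resulting saturation $G_\pi$.

The set $Z_\pi$ is still closed under the moves of $G_\pi$. Indeed, suppose a head of a position in $Z_\pi$ can move from $u$ to $v$ in $G_\pi$. There are $u',v'$ of the same sorts and colours for which the move is allowed in $G$. Replace $u$ by $u'$, move to $v'$, and replace $v'$ by $v$. Each step preserves membership in $Z_\pi$. Thus $(G_\pi,Z_\pi)$ belongs to $\mathcal K_L$ and has width at most $s_0$.

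Next, for each pair $u,v$ of different sorts, take a colouring with at most two colours per sort that singles out $u$ and $v$. Lemma 4.4 gives a frame $G_{uv}\supseteq G$ that agrees with $G$ on this pair. The model $(G_{uv},\emptyset)$ belongs to $\mathcal K_L$ and has width at most $s_0$.

The intersection of all these frames is $G$, and $Z=\bigcup_{\pi\in Z}Z_\pi$. Therefore
$$(G,Z)=\prod_{\pi\in Z}(G_\pi,Z_\pi)\cdot\prod_{u,v}(G_{uv},\emptyset).$$

(2) Given $n$, take the graph of Proposition 3.2(2). Let $V_i$ contain one copy $x^i$ of each node $x$. Make different copies of the same node adjacent, and put $(x^0,y^1)\in D_a$ for each $a$-edge from $x$ to $y$. This defines a frame $G$ with $\Gamma(G)$ isomorphic to the given graph.

Let $\pi=(\mathsf{diag};z_1^1,z_1^2,o^3)$. Then $(G,Z_\pi)\in\mathcal K_L$. By Lemma 4.2, its positions in mode $\mathsf{diag}$ are exactly
$$(\mathsf{diag};z_i^1,z_i^2,o^3),\qquad i\in[n].\tag{4.1}$$

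In any factorization of $(G,Z_\pi)$, some factor $(G',Z')$ satisfies $\pi\in Z'\subseteq Z_\pi$. Since $G'\supseteq G$, the set $Z'$ is closed under the moves of $G$. Hence $Z'=Z_\pi$.

By (4.1), a colouring that determines $Z'$ must give distinct colours to $z_1^1,\dots,z_n^1$. This factor therefore has width at least $n$. As $n$ was arbitrary, (2) follows. ∎

## 5. One binary operation

**Lemma 5.1.** *Given a set $\mathcal E$ of equivalence relations on a finite set $A$ with $|A|\ge2$, put $C=\mathrm{Pol}(\mathcal E)$. One can compute a finite algebra $\mathbf H$ with one binary operation such that:*

1. *if $C$ is generated by its binary members, then $\mathbf H$ is affine complete;*
2. *if $\mathrm{CP}(\mathbf H)$ is finitely generated, then so is $C$.*

*Proof.* List the binary members of $C$ as $f_1,\dots,f_m$, with $f_1,f_2$ the first and second projections. The clone $C_0$ that they generate contains all unary members of $C$, including all constants.

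Let $J=[m+3]$. For $i\le m$, let $\varphi_i$ be the identity of $J$. Choose $\varphi_{m+1},\varphi_{m+2},\varphi_{m+3}$ generating the monoid of all maps $J\to J$, and put $f_i=f_2$ for $i>m$. Define $\mathbf H=(A\times J,\cdot)$ by
$$(a,i)\cdot(b,j)=(f_i(a,b),\varphi_i(j)).$$
Call the two coordinates the *value* and the *tag*.

For a clone $D$ on $A$, let $D^J$ be the clone of all operations
$$((a_1,i_1),\dots,(a_n,i_n))\longmapsto(h_{\mathbf i}(\mathbf a),g(\mathbf i)),$$
where $g:J^n\to J$ is arbitrary and $h_{\mathbf i}\in D$ for every $\mathbf i\in J^n$. We claim that
$$\mathrm P(\mathbf H)=C_0^J,\qquad \mathrm{CP}(\mathbf H)=C^J.\tag{5.1}$$

Clearly $\mathrm P(\mathbf H)\subseteq C_0^J$. For the converse, composing left multiplications by elements with tag greater than $m$ shows that
$$\rho_\varphi(a,i)=(a,\varphi(i))$$
is polynomial for every $\varphi:J\to J$. Write $\rho_l$ for the case where $\varphi$ has constant value $l$.

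For $l\le m$, the polynomial $\rho_l(x)\cdot y$ applies $f_l$ to the values. So every member of $C_0$ is the value coordinate of a polynomial. Also, $\mu(x,y)=\rho_1(x)\cdot y$ has the value of $x$ and the tag of $y$.

If $\psi$ sends a chosen tag to $1$ and all other tags to $2$, then
$$\rho_\psi(\mu(y,x))\cdot z$$
has the value of $y$ when $x$ has the chosen tag, and the value of $z$ otherwise. Using this case distinction, we obtain every family $(h_{\mathbf i})$ from $C_0$ as the value coordinate of a polynomial.

The operations induced by polynomials on tags include all unary maps and the operation $(i,j)\mapsto\varphi_i(j)$. The latter is surjective and depends on both arguments. By Słupecki's theorem, every operation on $J$ is induced by a polynomial. Combining values and tags with $\mu$ proves the first equality in (5.1).

For $\theta\in\mathcal E\cup\{A^2\}$, the relation "equal tags and $\theta$-related values" is a congruence of $\mathbf H$. An operation preserving all these relations lies in $C^J$. Conversely, every unary section of a member of $C^J$ lies in $C_0^J$, and so is polynomial. Changing one argument at a time shows that every member of $C^J$ preserves all congruences. This proves (5.1), and (1) follows.

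For (2), suppose finitely many operations generate $C^J$. Let $D\subseteq C$ be generated by the finitely many $h_{\mathbf i}$ occurring in them. Then $C^J\subseteq D^J$, so $C=D$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Given $T$, modify $\mathcal B_0$ so that it also accepts every pair whose first word does not begin with $p_T$. Call the result $\mathcal B_T$. By Lemma 3.1, $(\mathcal B_T,\emptyset)$ has a witness if and only if $T$ halts.

Construct the scheme of Section 4 for $\mathcal B_T$, and compute $s_0$ from Proposition 4.5 with $L=\emptyset$. Apply Proposition 2.2 with $s=s_0$. Since $\mathcal K_\emptyset$ is the class of all models, we have $C(\mathcal K_\emptyset)=\mathrm{Pol}(\mathcal E)$.

If $T$ does not halt, then $\mathcal K_\emptyset$ is $s$-generated. By Proposition 2.2(2) with $r=1$, the clone $\mathrm{Pol}(\mathcal E)$ is generated by its binary members. If $T$ halts, Propositions 4.5(2) and 2.2(3) show that this clone is not finitely generated. Lemma 5.1 now provides $\mathbf H_T$. ∎

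**Proof of Theorem B.** Construct the scheme of Section 4 for the fixed automaton $\mathcal B_0$, and take $s=2$. The set $A=A_2$ and the relations $\mathcal E$ do not depend on $T$.

Given $T$, put
$$L=\{\triangleright u:\ u\in\Lambda^*,\ |u|\le|p_T|,\ u\text{ is not a prefix of }p_T\}.$$
For $w\in\Sigma^*$, the word $\triangleright w\triangleleft$ has no prefix in $L$ exactly when $w$ begins with $p_T$. Hence $(\mathcal B_0,L)$ has a witness if and only if $T$ halts.

Compute $r\ge1$ with $2^r\ge\max(s_0,2\lambda+2)$. By Lemma 4.3 and Proposition 2.2(4), the clone $C(\mathcal K_L)$ is the polymorphism clone of a computable finite list of nonempty relations. Let $R_T$ be their Cartesian product, so that $\mathrm{Pol}(R_T)=C(\mathcal K_L)$. Let $F_T$ be the set of $(r+1)$-ary members of this clone.

If $T$ does not halt, Propositions 4.5(1) and 2.2(2) give $\mathrm{Pol}(R_T)=\langle F_T\rangle$. If $T$ halts, Propositions 4.5(2) and 2.2(3) show that $\mathrm{Pol}(R_T)$ is not finitely generated. ∎

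## 7. Concluding remarks

The underlying set cannot be fixed in Theorem A. On a fixed finite set only finitely many clones $\mathrm{CP}(\mathbf A)$ occur. An algorithm can therefore store a finite generating set for each one that has such a set, and test whether those generators are polynomial.

The proofs do not settle whether affine completeness is decidable for finite monoids, groups or Mal'cev algebras. For the last two classes, the polynomial clone is determined by a single relation [5], and an algorithm computing that relation would give a decision procedure. It would also be interesting to know whether Theorem B holds on a three-element set.
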